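\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\vhi{\varphi}
\def\eps{\varepsilon}
\def\bs{\backslash}
\def\m{^{-1}}
\def\inn{\operatorname{Inn}}
\def\mlt{\operatorname{Mlt}}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\newcommand{\pr}[1]{\langle #1\rangle}

\begin{document}
\title[Abelian inner mapping groups]
{Abelian inner mapping groups: associators and Baer's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite abelian group is the inner mapping group of a loop
if and only if it is the group of inner automorphisms of a group. Thus
Baer's theorem on capable groups holds for loops. The equivalence extends
to all direct sums of cyclic groups and to all torsion-free abelian groups.
We also determine the periodic abelian groups that are inner mapping
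groups, and find that here loops yield more than groups do. The proofs
relate the cycles of commuting inner mappings to the orders of commutators
and associators.
\end{abstract}

\maketitle

A group is \emph{capable} if it is isomorphic to $E/Z(E)$ for some group
$E$. It is \emph{loop capable} if it is isomorphic to the inner mapping
group $\inn Q$ of some loop $Q$. Every capable group is loop capable. Baer
\cite{baer} found all capable groups that are direct sums of cyclic groups.
By his theorem, a nontrivial finite abelian group
$$C_{n_1}\times \dots \times C_{n_k}, \qquad 1<n_1 \mid n_2 \mid \dots \mid n_k,$$
is capable if and only if $k\ge 2$ and $n_{k-1}=n_k$.

Which finite abelian groups are loop capable? The question has been studied
since Niemenmaa and Kepka proved that $\inn Q$ is never a nontrivial cyclic
group \cite{nk,kn}. It is never a Pr\"ufer group either \cite{n96}. Later
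work excluded, for finite loops, the groups $C_{p^k}\times C_p$ with
$k\ge2$, and the groups $C_{p^k}\times C_{p^l}$ with $p$ odd and $k>l$
\cite{n02,n05,cjk}. Niemenmaa \cite{n07} added
$C_{p^k}\times C_p\times C_p$ with $p$ odd and $k\ge 2$. Rytty \cite{ryt}
extended the result on $C_{p^k}\times C_{p^l}$ to Sylow subgroups of
nilpotent inner mapping groups. See also \cite{ac,ck,csa} and the summary
in the introduction of \cite{dv}. As far as we know, the general question
has remained open. One obstacle is that a loop with $\inn Q$ abelian need
not be of nilpotency class two \cite{csc}, so that Baer's alternating
bilinear mappings are not available.

In this paper we show that the answer for loops is the same as for groups.
Our starting point is the treatment of Buchsteiner loops by Dr\'apal and
Kinyon \cite{dk}. They write the inner mappings in terms of commutators and
associators, and pass information between the three arguments of an
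associator. They also show that if $\inn Q$ is abelian, then the
commutators and associators lie in an abelian group
\cite[Lemmas 7.1 and 7.4]{dk}. Their calculus depends on the fact that a
Buchsteiner loop is an abelian group modulo its nucleus. We shall see that
the part of the calculus that concerns \emph{orders} survives in every loop
with $\inn Q$ abelian. Neither finiteness nor nilpotency is needed. In
particular, we do not use the computer assisted bound on the nilpotency
class announced by Kinyon, Veroff and Vojt\v echovsk\'y \cite{aim}.

Our notation is that of \cite{dk}. The translations $L_x:y\mapsto xy$ and
$R_x:y\mapsto yx$ are composed from right to left. They generate the group
$\mlt Q$, and $\inn Q$ is the stabilizer of $1$ in $\mlt Q$. Put
\begin{alignat*}{2}
T_x&=R_x\m L_x, &\qquad L(x,y)&=L_{xy}\m L_xL_y,\\
R(x,y)&=R_{yx}\m R_xR_y, &\qquad M(x,y)&=R_y\m L_x\m R_yL_x.
\end{alignat*}
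All these mappings are inner. Those of the first three kinds generate
$\inn Q$, and we call them the \emph{standard generators}. Commutators and
associators are given by $[x,y]=(yx)\bs(xy)$ and
$[x,y,z]=(x\cdot yz)\bs(xy\cdot z)$.

We need a few classical facts, for which see \cite{con}. The centre $Z(Q)$
is the set of fixed points of $\inn Q$. The partitions of $Q$ that are
invariant under $\mlt Q$ are exactly the partitions into cosets of normal
subloops. If $S$ is a normal subloop, then the action on its cosets maps
$\mlt Q$ onto $\mlt(Q/S)$ and $\inn Q$ onto $\inn(Q/S)$. We denote the
kernel of this action by $K(S)$. It contains $L_s$ for every $s\in S$.

In Section~\ref{1} we show that if $\inn Q$ is abelian, then each element
of $Q$ is central modulo a normal subloop $S$ with $K(S)$ abelian. This
gives the calculus of orders in Section~\ref{2}. In Section~\ref{3} we
deduce that the $m$th powers in an abelian inner mapping group never form a
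nontrivial locally cyclic group. Baer's theorem for loops follows in
Section~\ref{4} (Theorem~\ref{42} and Corollary~\ref{43}).

Section~\ref{5} is about periodic abelian groups. Such a group $H$ turns
out to be loop capable if and only if no multiple $p^nH_p$ of a primary
component is a nontrivial cyclic group or a nontrivial finite direct sum of
Pr\"ufer groups (Theorem~\ref{53}). Some of the groups that pass this test
are not capable. We realize them by a polynomial factor system with a
prescribed trilinear associator, a device used in \cite[Section 8]{dk}.
Section~\ref{6} shows that the two notions of capability also differ for
mixed abelian groups and for finite $p$-groups of class two. We do not
classify the loop capable groups in these two classes.

\section{Abelian kernels}\label{1}

We begin with a test for centrality by mappings that have two prescribed
fixed points. The mappings come from the classical Thomsen closure
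condition.

\begin{lem}\label{11}
Let $x$ be an element of a loop $Q$. For $u\in Q$ put
$$\sigma_u=L_x\m R_{xu}R_u\m \quad\text{and}\quad \tau_u=R_x\m L_{ux}L_u\m.$$
\begin{enumerate}
\item[(i)] The mapping $\sigma_u$ fixes $u$ and $xu$, and $\tau_u$ fixes
$u$ and $ux$.
\item[(ii)] Let $S$ be a normal subloop. Then $xS\in Z(Q/S)$ if and only if
$\sigma_u,\tau_u\in K(S)$ for all $u\in Q$.
\end{enumerate}
\end{lem}
\begin{proof}
The three factors of $\sigma_u$ act as $u\mapsto 1\mapsto xu\mapsto u$ and
as $xu\mapsto x\mapsto x\cdot xu\mapsto xu$. The case of $\tau_u$ is the
mirror image.

In (ii) we can pass to $Q/S$ and assume that $S=1$. The mappings $\sigma_u$
and $\tau_u$ are all trivial if and only if
$$u\cdot xv=x\cdot uv \quad\text{and}\quad ux\cdot v=uv\cdot x
\quad\text{for all } u,v\in Q.$$
A central element satisfies these equalities. Conversely, suppose that they
hold. The choice $v=1$ in the first one shows that $x$ commutes with every
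element. Therefore
$$xu\cdot v=ux\cdot v=uv\cdot x=x\cdot uv=u\cdot xv=u\cdot vx,$$
and $x$ is central.
\end{proof}

\begin{prop}\label{12}
Let $Q$ be a loop with $\inn Q$ abelian, and let $x\in Q$. Then $Q$ has a
normal subloop $S$ such that $xS\in Z(Q/S)$ and $K(S)$ is abelian.
\end{prop}
\begin{proof}
Put $G=\mlt Q$ and write $G_u$ for the stabilizer of $u\in Q$. Each $G_u$
is conjugate to $G_1=\inn Q$, and so is abelian. Put $J=\pr{G_1,G_x}$.
Since $J\ge G_x$, the orbit $J(x)$ is a block of $G$, and $J$ is its
setwise stabilizer. Hence $J(x)=xS$ for a normal subloop $S$, and $K=K(S)$
is contained in $J$. The coset $xS$ is invariant under $G_1$, which means
that $xS\in Z(Q/S)$. By Lemma~\ref{11}(ii), all $\sigma_u$ and $\tau_u$
belong to $K$.

Let $g\in G$, and suppose that $\vhi\in G$ fixes both $g(1)$ and $g(x)$.
Then $\vhi$ lies in the abelian groups $G_{g(1)}$ and $G_{g(x)}$, and so it
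centralizes the group $gJg\m$ that they generate. That group contains
$gKg\m=K$. By Lemma~\ref{11}(i) we can take $(\vhi,g)=(\sigma_u,R_u)$ or
$(\vhi,g)=(\tau_u,L_u)$. Thus $\sigma_u,\tau_u\in Z(K)$ for all $u\in Q$.

The group $Z(K)$ is normal in $G$. Its orbits are therefore the cosets of a
normal subloop $S_0\le S$, and $Z(K)\le K(S_0)$. Lemma~\ref{11}(ii) now
gives $xS_0\in Z(Q/S_0)$, so the coset $xS_0$ is invariant under $G_1$. It
is also invariant under $G_x$, being a block that contains $x$. Hence
$xS=J(x)\subseteq xS_0$, and $S_0=S$. In other words, $Z(K)$ is transitive
on every coset of $S$.

Consider $\vhi,\psi\in K$ and $u\in Q$. Choose $\zeta,\zeta'\in Z(K)$ with
$\vhi(u)=\zeta(u)$ and $\psi(u)=\zeta'(u)$. Then
$\vhi\psi(u)=\zeta'\zeta(u)=\zeta\zeta'(u)=\psi\vhi(u)$, and so $K$ is
abelian.
\end{proof}

\section{Orders of commutators and associators}\label{2}

If $\vhi$ is a permutation of $Q$ and $u\in Q$, let $\ell(\vhi,u)$ be the
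length of the cycle of $\vhi$ through $u$. This is a positive integer or
$\infty$. For $c\in Q$ put $|c|=\ell(L_c,1)$. If $c$ lies in a subgroup of
$Q$, then $|c|$ is its usual order.

\begin{lem}\label{21}
Let $S$ be a normal subloop of a loop $Q$ such that $K(S)$ is abelian. If
$\vhi\in K(S)$, $u\in Q$ and $g\in\mlt Q$, then
$\ell(\vhi,u)=|g(u)\bs g\vhi(u)|$.
\end{lem}
\begin{proof}
Put $c=g(u)\bs g\vhi(u)$, $f=L_{g(u)}\m g$ and $\psi=f\vhi f\m\in K(S)$.
Then $f(u)=1$, and hence $\ell(\vhi,u)=\ell(\psi,1)$ and $\psi(1)=c$. It
follows that $c\in S$, so $L_c$ belongs to $K(S)$ and commutes with $\psi$.
Therefore $L_c^{-k}\psi^k=(L_c\m\psi)^k$ fixes $1$ for every integer $k$.
Thus $\psi^k(1)=L_c^k(1)$, and $\ell(\psi,1)=|c|$.
\end{proof}

The order of an associator can now be read from any of its three arguments.

\begin{prop}\label{22}
Let $Q$ be a loop with $\inn Q$ abelian. Then, for all $x,y,z\in Q$,
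\begin{align*}
|[x,y]|&=\ell(T_y,x)=\ell(T_x,y), \text{ and}\\
|[x,y,z]|&=\ell(R(z,y),x)=\ell(M(x,z),y)=\ell(L(x,y),z).
\end{align*}
\end{prop}
\begin{proof}
Each of the five inner mappings is trivial in any loop in which one of its
parameters is central. By Proposition~\ref{12}, each of them therefore
belongs to some abelian group $K(S)$, and so does its inverse. We can hence
apply Lemma~\ref{21}.

If $(\vhi,u,g)$ is $(T_y\m,x,L_y)$ or $(T_x,y,R_x)$, then $g(u)=yx$ and
$g\vhi(u)=xy$. If $(\vhi,u,g)$ is one of
$$(R(z,y),\,x,\,R_{yz}),\quad (M(x,z),\,y,\,L_xR_z),\quad
(L(x,y)\m,\,z,\,L_xL_y),$$
then $g(u)=x\cdot yz$ and $g\vhi(u)=xy\cdot z$. It remains to note that
$\ell(\vhi\m,u)=\ell(\vhi,u)$.
\end{proof}

\section{Powers of inner mappings}\label{3}

Throughout this section $Q$ is a loop such that $H=\inn Q$ is abelian, $m$
is a positive integer, and $p$ is a prime. We put
$H^m=\{\vhi^m;\ \vhi\in H\}$. Note that $\ell(\vhi,x)$ is the order of
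$\vhi$ modulo the stabilizer of $x$ in $H$.

Let $v_p$ be the $p$-adic valuation, with $v_p(\infty)=\infty$. For every
permutation $\vhi$ and every integer $k\ne0$ we have
\begin{equation}\label{e1}
v_p(\ell(\vhi^k,x))=\max\{0,\,v_p(\ell(\vhi,x))-v_p(k)\}.
\end{equation}
Put $w(n)=\max\{0,v_p(n)-v_p(m)\}$, and define
$$\nu(\vhi,x)=v_p(\ell(\vhi^m,x)),\quad c(x,y)=w(|[x,y]|),\quad
a(x,y,z)=w(|[x,y,z]|).$$
By \eqref{e1} and Proposition~\ref{22},
\begin{equation}\label{e2}
\begin{aligned}
c(x,y)&=\nu(T_y,x)=\nu(T_x,y),\\
a(x,y,z)&=\nu(R(z,y),x)=\nu(M(x,z),y)=\nu(L(x,y),z).
\end{aligned}
\end{equation}
Every loop satisfies $[x,x]=1$ and $[x,x,x]=[xx,x]$, directly from the
definitions (the latter equality is used in \cite[Section 5]{dk} as well).
Hence
\begin{equation}\label{e3}
c(x,x)=0 \quad\text{and}\quad a(x,x,x)=c(xx,x).
\end{equation}

Say that a finite nonempty set $B\subseteq Q$ \emph{dominates} $x\in Q$ if
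$$\nu(\vhi,x)\le\max_{b\in B}\nu(\vhi,b) \quad\text{for every }\vhi\in H.$$
If $B=\{b\}$, we say that $b$ dominates $x$. This relation on $Q$ is
reflexive and transitive.

\begin{lem}\label{31}
Suppose that $B$ dominates each of $x$, $y$ and $z$. Then $c(x,y)$ is at
most the maximum of $c$ on $B\times B$, and $a(x,y,z)$ is at most the
maximum of $a$ on $B\times B\times B$.
\end{lem}
\begin{proof}
If all arguments of $a$ but one are fixed, then by \eqref{e2} the resulting
function has the form $\nu(\vhi,-)$ with $\vhi\in H$. We can therefore
choose $b_1,b_2,b_3\in B$, one after another, so that
$$a(x,y,z)\le a(b_1,y,z)\le a(b_1,b_2,z)\le a(b_1,b_2,b_3).$$
The same argument works for $c$.
\end{proof}

\begin{lem}\label{32}
Suppose that of any two elements of $Q$ one dominates the other. Then
$\nu(\vhi,x)=0$ for all $\vhi\in H$ and $x\in Q$.
\end{lem}
\begin{proof}
Among any $x,y,z\in Q$ there is an element $b$ that dominates all three. By
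Lemma~\ref{31} and \eqref{e3} we have $c(x,y)\le c(b,b)=0$, and so $c$
vanishes everywhere. Then also $a(x,y,z)\le a(b,b,b)=c(bb,b)=0$. By
\eqref{e2}, the claim holds whenever $\vhi$ is a standard generator.

The equality $\nu(\vhi,x)=0$ says that the order of $\vhi^m$ modulo the
stabilizer of $x$ is finite and prime to $p$. As $H$ is abelian, the
elements $\vhi$ with this property form a subgroup, which must be $H$.
\end{proof}

\begin{prop}\label{33}
If $H^m$ is locally cyclic, then $H^m=1$.
\end{prop}
\begin{proof}
Suppose that neither of $x,y\in Q$ dominates the other. Then there are
$\vhi,\psi\in H$ with $\nu(\vhi,x)<\nu(\vhi,y)$ and
$\nu(\psi,y)<\nu(\psi,x)$. Both $\vhi^m$ and $\psi^m$ are powers of some
$\sigma\in H^m$. By symmetry we can assume that
$v_p(\ell(\sigma,x))\le v_p(\ell(\sigma,y))$. By \eqref{e1} this inequality
is inherited by every power of $\sigma$, and in particular by $\psi^m$.
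That is a contradiction.

Lemma~\ref{32} thus applies for every prime $p$. Each cycle of each element
of $H^m$ has a finite length that is divisible by no prime, and so $H^m=1$.
\end{proof}

\begin{prop}\label{34}
Suppose that $H$ is periodic, and let $P$ be the $p$-primary component of
$H^m$.
\begin{enumerate}
\item[(i)] If $P$ is cyclic, then $P=1$.
\item[(ii)] If $P$ has only finitely many elements of order $p$, then $P$
has finite exponent.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\hat\vhi$ be the $p$-part of $\vhi^m$. Then $\vhi\mapsto\hat\vhi$ is a
homomorphism of $H$ onto $P$, all values of $\nu$ are finite, and
$\ell(\hat\vhi,x)=p^{\nu(\vhi,x)}$.

If $P$ is cyclic, then its point stabilizers $P_x$ form a chain. The
inclusion $P_x\le P_y$ implies that $x$ dominates $y$. Hence (i) follows
from Lemma~\ref{32}.

For (ii) choose a finite nonempty set $B\subseteq Q$ such that every
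element of order $p$ in $P$ moves a point of $B$. No nontrivial element of
$P$ fixes $B$ pointwise. The order of each $\sigma\in P$ is therefore
$\max_{b\in B}\ell(\sigma,b)$, and so $B$ dominates every element of $Q$.
By Lemma~\ref{31}, the functions $a$ and $c$ are bounded by an integer $k$.
By \eqref{e2}, $\hat\vhi^{p^k}=1$ for every standard generator $\vhi$.
These elements $\hat\vhi$ generate the abelian group $P$.
\end{proof}

\section{Baer's theorem for loops}\label{4}

From now on abstract abelian groups are written additively, and $H_p$
denotes the $p$-primary component of $H$.

Let $V$ and $A$ be abelian groups, and let $\theta:V\times V\to A$ satisfy
$\theta(x,0)=\theta(0,x)=0$. Denote by $Q(\theta)$ the loop on $V\times A$
with
$$(x,s)(y,t)=(x+y,\,s+t+\theta(x,y)).$$
Its nilpotency class is at most two. Its commutators and associators are
described by
\begin{align*}
\gamma(x,y)&=\theta(x,y)-\theta(y,x), \text{ and}\\
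\alpha(x,y,z)&=\theta(x,y)+\theta(x+y,z)-\theta(y,z)-\theta(x,y+z).
\end{align*}
It is a group exactly when $\alpha=0$. The next lemma is standard.

\begin{lem}\label{41}
The group $\inn Q(\theta)$ is isomorphic to the additive group of mappings
$V\to A$ that is generated by all $\gamma(x,-)$, $\alpha(x,y,-)$ and
$\alpha(-,y,x)$, where $x,y\in V$.
\end{lem}
\begin{proof}
Let $X=(x,r)$ and $Y=(y,s)$. The mappings $T_X$, $L(X,Y)$ and $R(X,Y)$ have
the form $(z,t)\mapsto(z,t+f(z))$, where $f(z)$ is $\gamma(x,z)$,
$-\alpha(x,y,z)$ and $\alpha(z,y,x)$, respectively. Composition of such
mappings corresponds to addition of the functions $f$.
\end{proof}

\begin{thm}\label{42}
Let $H$ be a direct sum of cyclic groups, with torsion subgroup $T$ and
torsion-free rank $r$. The following are equivalent:
\begin{enumerate}
\item[(i)] $H$ is loop capable;
\item[(ii)] $H$ is capable;
\item[(iii)] either $r\ge2$; or $r=1$ and $T$ is not of finite exponent; or
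$r=0$ and none of the groups $p^nH_p$, where $p$ is a prime and $n\ge0$, is
a nontrivial cyclic group.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (ii) implies (i). Assume (i). If $r=1$ and $mT=0$ for some $m\ge1$,
then $mH$ is infinite cyclic, contrary to Proposition~\ref{33}. If $r=0$,
then (iii) holds by Proposition~\ref{34}(i), with $m=p^n$.

The implication from (iii) to (ii) is due to Baer \cite{baer}, and we
recall a proof. Take $V=H$, $A=H\otimes H$ and $\theta(x,y)=x\otimes y$.
Then $Q(\theta)$ is a group. By Lemma~\ref{41} it suffices to show that the
homomorphism $x\mapsto\gamma(x,-)$ is injective.

Write $H=\bigoplus\pr{g_i}$, where the order of each $g_i$ is infinite or a
prime power. Let $x=\sum k_ig_i$, and fix $i$ with $k_ig_i\ne0$. For
$j\ne i$ the component of $\gamma(x,g_j)$ in $\pr{g_i}\otimes\pr{g_j}$ is
$k_ig_i\otimes g_j$. It is nonzero if $g_j$ has infinite order. If there is
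no such $j$, then two cases remain. In the first, $r=1$ and $g_i$ has
infinite order. We then take $j\ne i$ such that the order of $g_j$ does not
divide $k_i$. In the second, $r=0$ and $g_i$ has order $p^n$. Then
$p^{n-1}H_p$ is not cyclic, and we take $j\ne i$ such that $p^n$ divides
the order of $g_j$. In both cases $k_ig_i\otimes g_j\ne0$.
\end{proof}

\begin{cor}\label{43}
Let $H=C_{n_1}\times\dots\times C_{n_k}$, where $k\ge1$ and
$1<n_1\mid\dots\mid n_k$. Then $H$ is the inner mapping group of a loop if
and only if $k\ge2$ and $n_{k-1}=n_k$. In that case the loop can be chosen
to be a finite group.
\end{cor}
\begin{proof}
Put $n_0=1$. Some $p^nH_p$ is a nontrivial cyclic group exactly when
$v_p(n_{k-1})<v_p(n_k)$. Now use Theorem~\ref{42}, and note that the group
constructed in its proof is finite when $H$ is.
\end{proof}

\begin{cor}\label{44}
A torsion-free abelian group is loop capable if and only if it is capable.
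This happens if and only if its rank is different from one.
\end{cor}
\begin{proof}
A torsion-free group of rank one is locally cyclic, and is excluded by
Proposition~\ref{33}. Let $H$ have rank at least two, and take
$\theta(x,y)=x\otimes y$ again. For $x\ne0$ choose $y$ independent of $x$.
Then $\gamma(x,y)$ is nonzero even in $H\otimes H\otimes\QQ$, and so $H$ is
capable.
\end{proof}

The finite case extends to Sylow subgroups of nilpotent groups, which is
the setting of \cite{ryt}.

\begin{cor}\label{45}
Let $Q$ be a finite loop with $\inn Q$ nilpotent. Then every abelian Sylow
subgroup of $\inn Q$ is capable.
\end{cor}
\begin{proof}
Niemenmaa \cite{n09} proved that a finite loop with a nilpotent inner
mapping group is centrally nilpotent. Let $1=Z_0\le\dots\le Z_n=Q$ be the
upper central series, and let $H_i$ be the setwise stabilizer of $Z_i$ in
$\mlt Q$. The group $H_{i+1}$ is generated by $H_0=\inn Q$ and by the
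translations $L_z$, $z\in Z_{i+1}$. These translations are central modulo
$K(Z_i)\le H_i$, and hence $H_i\unlhd H_{i+1}$. Thus $\inn Q$ is a
subnormal nilpotent subgroup of $\mlt Q$, and so it lies in the Fitting
subgroup. Write the latter as $D\times E$, where $D$ is a $p$-group and $E$
is a $p'$-group.

The orbits of $E$ are the cosets of a normal subloop $S$, and the $p'$-part
of $\inn Q$ lies in $E\le K(S)$. Let $P\le D$ be the Sylow $p$-subgroup of
$\inn Q$, and let $\vhi\in P\cap K(S)$. For each $x\in Q$ there is
$e\in E$ such that $e\vhi$ fixes $x$. Since $\vhi$ is a power of $e\vhi$,
it fixes $x$ too. Hence $P\cap K(S)=1$ and $\inn(Q/S)\cong P$. If $P$ is
abelian, Theorem~\ref{42} applies.
\end{proof}

\section{Periodic groups}\label{5}

Proposition~\ref{34} gives two necessary conditions for a periodic abelian
group to be loop capable. We shall show that together they are sufficient.
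Groups no longer suffice for this, and the new loops will be commutative.
For an abelian group $P$ put $P[n]=\{h\in P;\ nh=0\}$.

\begin{lem}\label{51}
Let $P$ be an abelian $p$-group of infinite cardinality $\kappa$ such that
$(p^nP)[p]$ has cardinality $\kappa$ for every $n\ge0$. List the nonzero
elements of $P$ as $h_i$, $i<\kappa$, and let $q_i$ be the order of $h_i$.
Then there are elements $b_i\in P$ and homomorphisms
$\xi_i,\eta_i:P\to\QQ/\ZZ$, $i<\kappa$, such that:
\begin{enumerate}
\item[(i)] $\xi_i(b_i)=1/q_i+\ZZ$, and $\xi_i(b_j)=0$ for $j\ne i$;
\item[(ii)] $\eta_i(b_j)=0$ and $\xi_i(h_i)=0$ for all $i$ and $j$; and
\item[(iii)] the kernels of all $\xi_i$ and $\eta_i$ have trivial
intersection.
\end{enumerate}
\end{lem}
\begin{proof}
We choose the $b_i$ by transfinite recursion, regarding $\kappa$ as an
initial ordinal. Let $P_i$ be generated by all $h_j$ and $b_j$ with $j<i$,
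and put $P_i'=P_i+\pr{h_i}$. The abelian group $P_i'$ is generated by fewer
than $\kappa$ elements of finite order, so its cardinality is less than
$\kappa$. By the hypothesis there is $b_i\in P$ such that $(q_i/p)b_i$ has
order $p$ and lies outside $P_i'$. Then $b_i$ has order $q_i$, and
$$P_{i+1}=P_i'\oplus\pr{b_i}.$$
The chain of the $P_i$ starts at $0$, is continuous at limit ordinals, and
has union $P$.

Define $\xi_i$ and $\eta_i$ first on $P_{i+1}$. Let $\xi_i$ vanish on
$P_i'$ and send $b_i$ to $1/q_i+\ZZ$. Let $\eta_i$ vanish on $b_i$, and let
its restriction to $P_i'$ have kernel $P_i$. This is possible since
$P_i'/P_i$ is a finite cyclic group.

As $\QQ/\ZZ$ is divisible, every homomorphism $P_j\to\QQ/\ZZ$ extends to
$P_j'$. It then extends to $P_{j+1}$ by $b_j\mapsto0$. Extend $\xi_i$ and
$\eta_i$ in this way for all $j>i$, taking unions at limit ordinals. Since
$h_i\in P_i'$, and $b_j\in P_i$ for $j<i$, we get (i) and (ii).

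A nonzero $h\in P$ lies in $P_{i+1}\setminus P_i$ for some $i$. If
$h\in P_i'$, then $\eta_i(h)\ne0$. Otherwise $\xi_i(h)\ne0$. This proves
(iii).
\end{proof}

\begin{prop}\label{52}
Every group $P$ as in Lemma~\ref{51} is the inner mapping group of a
commutative loop of nilpotency class two.
\end{prop}
\begin{proof}
Let $V$ be the free abelian group with basis $e_i,f_i$, $i<\kappa$. For
$x\in V$ let $x_i\in\ZZ$ be the coefficient of $e_i$. Define a biadditive
pairing $P\times V\to\QQ/\ZZ$ by $\pr{h,e_i}=\xi_i(h)$ and
$\pr{h,f_i}=\eta_i(h)$. By Lemma~\ref{51}, the homomorphism
$h\mapsto\pr{h,-}$ is injective, and $\pr{b_i,z}=z_i/q_i+\ZZ$ for all
$z\in V$. Put
$$\theta(x,y)=\sum_i\binom{x_i}{2}\pr{h_i,y}+\sum_i\binom{y_i}{2}\pr{h_i,x}.$$
The sums are finite, and $\gamma=0$. From
$\binom{s+t}{2}=\binom s2+\binom t2+st$ we get
\begin{align*}
\theta(x+y,z)-\theta(x,z)-\theta(y,z)&=\sum x_iy_i\pr{h_i,z}, \text{ and}\\
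\theta(x,y+z)-\theta(x,y)-\theta(x,z)&=\sum y_iz_i\pr{h_i,x}.
\end{align*}
The difference of these two equalities is
$$\alpha(x,y,z)=\sum y_i\bigl(x_i\pr{h_i,z}-z_i\pr{h_i,x}\bigr).$$

Fix $x$ and $y$. Since $q_ih_i=0$, there are integers $k_i$ with
$\pr{h_i,x}=k_i/q_i+\ZZ$. Then $z_i\pr{h_i,x}=\pr{k_ib_i,z}$, and so
$$\alpha(x,y,-)=\pr{h,-}, \quad\text{where } h=\sum y_i(x_ih_i-k_ib_i)\in P.$$
Moreover, $\alpha(-,y,x)=-\alpha(x,y,-)$. Finally,
$\alpha(e_i,e_i,-)=\pr{h_i,-}$ because $\xi_i(h_i)=0$. The group of
mappings in Lemma~\ref{41} thus consists exactly of the mappings
$\pr{h,-}$, $h\in P$. Hence $\inn Q(\theta)\cong P$.
\end{proof}

\begin{thm}\label{53}
A periodic abelian group $H$ is loop capable if and only if none of the
groups $p^nH_p$, where $p$ is a prime and $n\ge0$, is a nontrivial cyclic
group or a nontrivial direct sum of finitely many Pr\"ufer groups. In that
case $H\cong\inn Q$ for a loop $Q$ of nilpotency class at most two.
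\end{thm}
\begin{proof}
The condition is necessary by Proposition~\ref{34}. Suppose that it holds.
The standard generators of a restricted direct product of loops act
coordinatewise. The inner mapping group of such a product is therefore the
direct sum of the inner mapping groups of the factors. We can thus assume
that $H$ is a $p$-group.

The cardinalities of the groups $(p^nH)[p]$ do not increase with $n$. Fix
an $n$ for which the least value $\kappa$ is attained.

Let $\kappa$ be finite. Then $p^nH$ is a direct sum of finitely many cyclic
and Pr\"ufer groups \cite[\S25]{fuchs}. For large $k$ the group $p^kH$ is a
finite direct sum of Pr\"ufer groups, and so it is trivial. An abelian
group of finite exponent is a direct sum of cyclic groups
\cite[\S17]{fuchs}. The proof of Theorem~\ref{42} now realizes $H$ by a
group of class at most two.

Let $\kappa$ be infinite. Take a basic subgroup $\bigoplus_{i\ge1}B_i$ of
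$H$, where $B_i$ is a direct sum of cyclic groups of order $p^i$. By
\cite[\S32]{fuchs},
$$H=B_1\oplus\dots\oplus B_n\oplus D, \quad\text{where }
D=p^nH+\bigoplus_{i>n}B_i.$$
The purity of the basic subgroup gives $D[p]=(p^nH)[p]$. Write
$H=B\oplus P$, where $B$ is the sum of the infinite groups among
$B_1,\dots,B_n$, and $P$ is the sum of $D$ and the finite ones.

The group $B$ satisfies condition (iii) of Theorem~\ref{42}, and so it is
realized by a group of class at most two. The group $P[p]$ has cardinality
$\kappa$. So has $P$, since each $P[p^{k+1}]/P[p^k]$ embeds into $P[p]$.
Furthermore, $p^kP=p^kH$ for all $k\ge n$. Hence Proposition~\ref{52}
applies to $P$, and the direct product of the two loops realizes $H$.
\end{proof}

\begin{cor}\label{54}
A direct sum of infinitely many copies of the Pr\"ufer group $C_{p^\infty}$
is loop capable, but not capable.
\end{cor}
\begin{proof}
It is loop capable by Theorem~\ref{53}. If $E$ is a group and $E/Z(E)$ is
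abelian and nontrivial, then the commutator induces a nonzero alternating
biadditive mapping on $E/Z(E)$. A divisible periodic group carries no
nonzero biadditive mapping.
\end{proof}

\section{Two further examples}\label{6}

By Theorem~\ref{53} and Corollary~\ref{44}, neither $\QQ/\ZZ$ nor $\QQ$ is
loop capable. Their direct sum behaves differently.

\begin{prop}\label{61}
The group $\QQ\oplus\QQ/\ZZ$ is loop capable, but not capable.
\end{prop}
\begin{proof}
Take $V=\QQ\oplus\ZZ$, $A=\QQ/\ZZ$ and
$\theta(x,y)=(x_1^2y_2+y_1^2x_2)/2+\ZZ$. Then $\gamma=0$ and
$\alpha(x,y,z)=y_1(x_1z_2-x_2z_1)+\ZZ$. The group in Lemma~\ref{41}
consists of all mappings $z\mapsto rz_1+sz_2+\ZZ$ with $r,s\in\QQ$. Such a
mapping vanishes if and only if $r=0$ and $s\in\ZZ$. Thus
$\inn Q(\theta)\cong\QQ\oplus\QQ/\ZZ$.

An alternating biadditive mapping on this divisible group vanishes whenever
one argument has finite order. It also vanishes on $\QQ\times\QQ$, since
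$\QQ$ is locally cyclic. Hence it is zero, and the group is not capable.
\end{proof}

For finite groups, the equivalence of the two notions of capability fails
already in nilpotency class two.

\begin{prop}\label{62}
For every odd prime $p$ there is a finite loop whose inner mapping group is
a $p$-group of class two that is not capable.
\end{prop}
\begin{proof}
Let $W$ be a graded vector space over the field of $p$ elements. Its basis
consists of $u_1,\dots,u_4,e$ in degree one, $u_1',\dots,u_4',f$ in degree
two, and $z$ in degree three. Let $U$ be the span of the $u_i$, and extend
$u_i\mapsto u_i'$ linearly to $U$. Let $\omega$ be the alternating form on
$U$ with $\omega(u_1,u_2)=\omega(u_3,u_4)=1$ and $\omega(u_i,u_j)=0$ for
$i\le2<j$. Make $W$ an anticommutative algebra by
$$uv=\omega(u,v)f,\quad ue=u',\quad uv'=\omega(u,v)z,\quad ef=-z
\qquad(u,v\in U).$$
The products of basis vectors that are not determined by these rules are
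zero. Put $d_x(y)=xy$ and $x\circ y=x+y+xy$. The translations of $\circ$
are the affine bijections $y\mapsto x+(1\pm d_x)(y)$, so $(W,\circ)$ is a
loop with unit $0$. Its inner mapping group $H$ consists of linear
mappings.

Let $J_k$ consist of the linear mappings that raise degrees by at least
$k$. Then $J_3=0$, the subgroup $1+J_2$ is central in the $p$-group
$1+J_1$, and $[1+a,1+b]=1+ab-ba$ for $a,b\in J_1$. We have $d_x\in J_1$ and
$d_{xy}\in J_2$. Hence $L(x,y)$ and $R(x,y)$ lie in $1+J_2$, while
$$T_x=(1-d_x)\m(1+d_x)\in1+2d_x+J_2.$$

Let $\eps$ be the linear mapping that sends $e$ to $z$ and the other basis
vectors to zero. If $u,v\in U$, then $d_ud_v=\omega(u,v)\eps$. Both
$d_ed_u$ and $d_ud_e$ send $v$ to $-\omega(u,v)z$, and both vanish on $e$
and in degrees two and three. Thus $T_e\in Z(H)$, the group $H$ is
generated by $Z(H)$ and the four mappings $t_i=T_{u_i}$, and
$[t_i,t_j]=1+8\omega(u_i,u_j)\eps$. In particular $H$ has class two, and
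$[t_1,t_2]=[t_3,t_4]\ne1$.

We finish with the argument known for extraspecial groups, cf.~\cite{bfs}.
Suppose that $H=E/Z(E)$, and lift each $t_i$ to $s_i\in E$. The commutators
$[s_1,s_2]$ and $[s_3,s_4]$ differ by a central factor, so they have the
same centralizer $C$. An element that commutes modulo $Z(E)$ with both
$s_1$ and $s_2$, or with both $s_3$ and $s_4$, belongs to $C$. Hence $C$
contains all $s_i$ and the preimage of $Z(H)$. Thus $C=E$ and
$[t_1,t_2]=1$, a contradiction.
\end{proof}

\end{document}
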